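\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\M{\mathsf M}
\def\O{\mathcal O}
\def\d{\mathrm d}
\def\e{\mathrm e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Resolvent and scattering matrix of a quantum waveguide\\
at embedded thresholds: a proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We invert a family of operators which degenerates at two different rates by means
of one rescaling and one Neumann series. For quantum waveguides, the resulting
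formula gives a short proof of the theorems of Richard and Tiedra de Aldecoa on
resolvent expansions, non-accumulation of eigenvalues and continuity of the
scattering matrix at thresholds.
\end{abstract}

\section{Introduction}

The behaviour of a resolvent near a threshold controls both the nearby point
spectrum and the regularity of the scattering matrix. S.~Richard and R.~Tiedra de
Aldecoa \cite{RT16} determined this behaviour for a straight waveguide perturbed by
a bounded potential with bounded support, allowing for bound states and resonances
at the thresholds. They expand the resolvent at each threshold and each eigenvalue,
show that the eigenvalues do not accumulate, and prove that the entries of the
scattering matrix have limits at all these energies. Their proof applies a variant
of the inversion formula of A.~Jensen and G.~Nenciu \cite{JN01} three times in
succession, and then follows the cancellations among the resulting commutators. The
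same scheme has been used for other models in \cite{NRT19,RT14}.

Two other methods lead to results of this kind. One relies on an augmented
scattering matrix and covers general elliptic problems \cite{PP19}. The other, which
is the shortest we know of, comes from manifolds with cylindrical ends. The
resolvent is continued meromorphically by analytic Fredholm theory, the order of its
pole at a threshold is bounded using self-adjointness (see
\cite[Sec.~6.7]{Mel93} and \cite[Sec.~2]{CD17}), and the singularities of the
scattering matrix are removed using its unitarity \cite{CZ09}. This argument is
brief once its three inputs are available. It is however indirect, and the singular
terms and the values of the limits call for a separate study.

The purpose of this note is to replace the iteration of \cite{RT16}, as well as
these three inputs, by one algebraic identity. Section~\ref{sec_abs} contains this
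identity. It states that a family $B_0+\kappa\,\gamma^*\gamma+\kappa^2C(\kappa)$
becomes regular and invertible at $\kappa=0$ once it is multiplied on both sides by
a diagonal weight with entries $1$, $\kappa^{-1/2}$ and $\kappa^{-1}$. Diagonal
scalings are a classical device in matrix perturbation theory \cite{MBO97}. The
closest operator statement known to us is the singular perturbation lemma of
\cite[Thm.~1.32]{CK83} (see also \cite[Lemma~4.1]{HKZ26}), which deals with a single
rate of degeneracy.

In Section~\ref{sec_wave}, we cut the waveguide on both sides of the potential and
impose the exact outgoing condition at the cuts. The free resolvent, which is
singular at thresholds, then disappears from the problem, and what remains is a
family of the above form. The expansion of the resolvent
(Proposition~\ref{prop_exp}), the non-accumulation of eigenvalues
(Corollary~\ref{cor_acc}) and the limits of the scattering matrix
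(Proposition~\ref{prop_cont}) are all read off from the formula for its inverse. The
truncation and the corresponding expression for the scattering matrix are well
known, see \cite{FL81} and \cite[Sec.~3]{CZ09}, and we prove the versions that we
need. Our contribution is the rescaling, together with the observation that its
weights are exactly compensated by the normalisation of the scattering channels.

The proof treats all real energies at once. Its only tools are integration by parts,
the compactness of the Sobolev embedding on an interval, the Fredholm alternative
and a Neumann series. It also yields a convergent expansion and explicit values for
the limits. Our hypotheses are those of the statements of \cite{RT16}; we do not
discuss the extension to decaying potentials mentioned there without proof.

\section{Rescaling formula}\label{sec_abs}

Scalar products are antilinear in the first argument, and ``invertible'' means
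invertible with bounded inverse. Let $\G$ and $\G'$ be Hilbert spaces, let
$B_0\in\B(\G)$ and $\gamma\in\B(\G,\G')$, and let $C(\kappa)\in\B(\G)$ be holomorphic
near $\kappa=0$. We put $K:=\ker B_0$ and denote by $P_0$, $P_1$, $P_2$ the
orthogonal projections on the three summands of
$$
\G=K^\perp\oplus\big(K\ominus(K\cap\ker\gamma)\big)\oplus(K\cap\ker\gamma).
$$
The weight announced in the introduction is
$$
W(t):=P_0+t^{-1}P_1+t^{-2}P_2,\qquad t\in\C\setminus\{0\}.
$$

\begin{Proposition}\label{prop_abs}
Let $B(\kappa):=B_0+\kappa\,\gamma^*\gamma+\kappa^2C(\kappa)$, and assume that
\begin{enumerate}
\item[(i)] $B_0-1$ is compact and $\ker B_0^*=K$,
\item[(ii)] $\langle\psi,C(0)\psi\rangle\ne0$ for all $\psi\in K\setminus\{0\}$.
\end{enumerate}
Then $D(t):=W(t)B(t^2)W(t)$ extends holomorphically to $t=0$, and
\begin{equation}\label{eq_D0}
D(0)=P_0B_0P_0+P_1\gamma^*\gamma P_1+P_2C(0)P_2
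\end{equation}
is invertible. For small $\kappa=t^2\ne0$, the operator $B(\kappa)$ is invertible,
with
\begin{equation}\label{eq_inv}
B(\kappa)^{-1}=W(t)D(t)^{-1}W(t),
\end{equation}
and $\kappa^2B(\kappa)^{-1}$ extends holomorphically to $\kappa=0$.
\end{Proposition}

\begin{proof}
Set $X:=tP_0+P_1$ and $Y:=t^2P_0+tP_1+P_2=t^2W(t)$. Since $B_0=P_0B_0P_0$ by (i), and
since $\gamma P_2=0$, we have
$$
D(t)=P_0B_0P_0+X\gamma^*\gamma X+YC(t^2)Y.
$$
This expression is holomorphic near $t=0$, where it equals the block diagonal
operator \eqref{eq_D0}. Each block is injective: the first two by the definition of
$P_0$ and $P_1$, and the third by (ii). By the Fredholm alternative, the first block
is invertible and the other two act in finite-dimensional spaces. Hence $D(0)$ is
invertible, and the Neumann series
$$
D(t)^{-1}=\sum_{j\ge0}\big(1-D(0)^{-1}D(t)\big)^jD(0)^{-1}
$$
converges uniformly near $t=0$. This gives \eqref{eq_inv}. Finally,
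$t^4B(t^2)^{-1}=YD(t)^{-1}Y$ is holomorphic near $0$ and even in $t$, and so it is a
power series in $\kappa=t^2$.
\end{proof}

\section{Quantum waveguides}\label{sec_wave}

The model is that of \cite{RT16}. The cross-section $\Sigma\subset\R^{d-1}$, $d\ge2$,
is bounded, open and connected. Its Dirichlet Laplacian has an orthonormal basis of
eigenvectors $f_n$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ tending to
infinity, and $\tau:=\{\lambda_n\}_{n\ge1}$ is the set of thresholds. Writing the
elements of $\H:=L^2(\Sigma\times\R)$ as $\Psi=\sum_nf_n\otimes\Psi_n$, the Dirichlet
Laplacian of the waveguide becomes
$$
H_0=\bigoplus_n\Big(-\frac{\d^2}{\d x^2}+\lambda_n\Big)
\quad\hbox{in}\quad\bigoplus_nL^2(\R).
$$
Throughout, $V\in L^\infty(\Sigma\times\R;\R)$ vanishes for $|x|>L$, with $L>0$, and
$H:=H_0+V$. We write $V=vuv$, where $v:=|V|^{1/2}$, and where $u:=1$ if $V\ge0$ and
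$u:=-1$ otherwise. For $\im z>0$ and $R_0(z):=(H_0-z)^{-1}$, the second resolvent
equation gives
\begin{equation}\label{eq_M}
M(z):=\big(u+vR_0(z)v\big)^{-1}=u-uv(H-z)^{-1}vu.
\end{equation}

We now truncate the waveguide. Let $\G$ be the Hilbert space of sequences
$\psi=(\psi_n)_{n\ge1}$ in the Sobolev space $H^1(-L,L)$ for which
$$
\|\psi\|_\G^2:=\sum_n\bigg\{\int_{-L}^L\big(|\psi_n'|^2+\lambda_n|\psi_n|^2\big)\,\d x
+\sqrt{\lambda_n}\,|\gamma_n\psi|^2\bigg\}<\infty.
$$
Here $\gamma_n:=(\gamma_{n,+},\gamma_{n,-}):\G\to\C^2$, with
$\gamma_{n,\pm}\psi:=\psi_n(\pm L)$. Let $\iota:\G\to\H$ be the extension by zero. It
is injective, and it is compact because it is a direct sum of compact operators with
norms at most $\lambda_n^{-1/2}$.

For $\im z\ge0$, let $\mu_n=\mu_n(z)$ be the square root of $\lambda_n-z$ with
$\re\mu_n\ge0$ and $\im\mu_n\le0$. We define in $\G$ the operators
$$
F(z):=1-z\,\iota^*\iota+\sum_n\big(\mu_n-\sqrt{\lambda_n}\big)\gamma_n^*\gamma_n
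\qquad\hbox{and}\qquad
A(z):=F(z)+\iota^*V\iota.
$$
The terms of the series have finite rank, act in mutually orthogonal subspaces, and
have norms at most $|\mu_n\lambda_n^{-1/2}-1|\to0$. Thus $A(z)-1$ is compact. If the
only nonzero component of $\varphi\in\G$ is $\varphi_n$, and if $\psi\in\G$ has
$\psi_n\in H^2(-L,L)$, an integration by parts gives
\begin{equation}\label{eq_Green}
\langle\varphi,F(z)\psi\rangle_\G
=\int_{-L}^L\overline{\varphi_n}\big(-\psi_n''+(\lambda_n-z)\psi_n\big)\,\d x
+\sum_\pm\overline{\varphi_n(\pm L)}\,(\mu_n\psi_n\pm\psi_n')(\pm L).
\end{equation}
Such vectors $\varphi$ span a dense subspace of $\G$.

\begin{Lemma}\label{lem_cut}
Let $\im z\ge0$, let $\Psi\ne0$ belong to the domain of $H$, and assume that
$g:=(H-z)\Psi$ vanishes for $|x|>L$. Then the restriction $\psi$ of $\Psi$ to $|x|<L$
is a nonzero element of $\G$, and $A(z)\psi=\iota^*g$.
\end{Lemma}

\begin{proof}
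Each $\Psi_n$ belongs to $H^2(\R)$, and
$$
\sqrt{\lambda_n}\,|\gamma_n\psi|^2
\le2\sqrt{\lambda_n}\int_{|x|>L}|\Psi_n\Psi_n'|\,\d x
\le\int_{|x|>L}\big(|\Psi_n'|^2+\lambda_n|\Psi_n|^2\big)\,\d x.
$$
So $\|\psi\|_\G^2\le\langle\Psi,H_0\Psi\rangle<\infty$. For $|x|>L$, the square
integrable function $\Psi_n$ solves $\Psi_n''=\mu_n^2\Psi_n$, whence
$$
\Psi_n(x)=\Psi_n(\pm L)\,\e^{-\mu_n(|x|-L)},\qquad\pm x\ge L,
$$
both sides being zero if $\re\mu_n=0$. It follows that $\psi\ne0$, and that the
boundary terms in \eqref{eq_Green} vanish. Therefore
$F(z)\psi=\iota^*(H_0-z)\Psi=\iota^*g-\iota^*V\iota\psi$.
\end{proof}

Applying the lemma to $g\in\Ran(vu)$, we deduce from \eqref{eq_M} that
\begin{equation}\label{eq_MA}
M(z)=u-uv\iota\,A(z)^{-1}\iota^*vu
\end{equation}
whenever $\im z>0$ and $A(z)$ is invertible.

\subsection{Expansion at thresholds and eigenvalues}

From now on, $\lambda\in\R$ is fixed and $\nu_n:=\mu_n(\lambda)$. As in \cite{RT16},
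we write $z=\lambda-\kappa^2$ with $\kappa$ in
$$
\widetilde O(\varepsilon):=\big\{\kappa\in\C\mid0<|\kappa|<\varepsilon,\
\re\kappa\ge0,\ \im\kappa\le0\big\}.
$$
The interior $O(\varepsilon)$ of this set corresponds to $\im z>0$, and its two
straight sides correspond to the real $z$ with $0<|z-\lambda|<\varepsilon^2$.

Let $|\kappa|^2<\min_{\lambda_n\ne\lambda}|\lambda_n-\lambda|$. If
$\lambda_n=\lambda$, then $\mu_n=\kappa$. If $\lambda_n\ne\lambda$, then
$\mu_n=\nu_n\sqrt{1+\kappa^2/\nu_n^2}$, where $\sqrt{\,\cdot\,}$ is the principal
square root. Consequently,
\begin{equation}\label{eq_A}
A(\lambda-\kappa^2)=A(\lambda)+\kappa\,\gamma^*\gamma+\kappa^2C(\kappa),
\end{equation}
with $\gamma:=(\gamma_n)_{\lambda_n=\lambda}$ (so that $\gamma=0$ if
$\lambda\notin\tau$) and
$$
C(\kappa):=\iota^*\iota
+\sum_{\lambda_n\ne\lambda}\frac{\gamma_n^*\gamma_n}
{\nu_n\big(1+\sqrt{1+\kappa^2/\nu_n^2}\,\big)}\,.
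$$
The terms of this series act in mutually orthogonal subspaces and have norms at most
$|\nu_n|^{-1}\lambda_n^{-1/2}\to0$. So $C(\kappa)$ is holomorphic in a full
neighbourhood of $\kappa=0$. We use the notations $K$, $P_j$, $W(t)$ and $D(t)$ of
Section~\ref{sec_abs} for the family \eqref{eq_A}, with $B_0=A(\lambda)$.

\begin{Proposition}\label{prop_exp}
For each $\lambda\in\R$, Proposition~\ref{prop_abs} applies to \eqref{eq_A}. If
$\varepsilon>0$ is small enough, the map
$O(\varepsilon)\ni\kappa\mapsto M(\lambda-\kappa^2)\in\B(\H)$ extends holomorphically
to $0<|\kappa|<\varepsilon$, and in particular continuously to
$\widetilde O(\varepsilon)$. The extension is
\begin{equation}\label{eq_exp}
\M(\lambda,\kappa)=u-uv\iota\,W(t)D(t)^{-1}W(t)\,\iota^*vu,\qquad t^2=\kappa,
\end{equation}
and it has a norm convergent expansion
$\M(\lambda,\kappa)=\sum_{m\ge-2}\kappa^m\M_m(\lambda)$.
\end{Proposition}

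\begin{proof}
We already know that $A(\lambda)-1$ is compact, and the definition of $A$ gives
$$
A(\lambda)-A(\lambda)^*=-2i\sum_{\lambda_n<\lambda}|\nu_n|\,\gamma_n^*\gamma_n.
$$
If $\psi$ belongs to $\ker A(\lambda)$ or to $\ker A(\lambda)^*$, the quadratic form
of the left-hand side vanishes at $\psi$. Hence
\begin{equation}\label{eq_open}
\gamma_n\psi=0\quad\hbox{whenever }\lambda_n<\lambda,
\end{equation}
and thus $A(\lambda)\psi=A(\lambda)^*\psi$. So the two kernels coincide, which is
condition (i). For $\psi\in K\setminus\{0\}$, we get from \eqref{eq_open} that
$$
\langle\psi,C(0)\psi\rangle_\G
=\|\iota\psi\|^2+\sum_{\lambda_n>\lambda}\frac{|\gamma_n\psi|^2}{2\nu_n}>0,
$$
which is condition (ii). The remaining claims follow from \eqref{eq_inv} and
\eqref{eq_MA}.
\end{proof}

\begin{Corollary}\label{cor_acc}
The eigenvalues of $H$ have no accumulation point in $\R$.
\end{Corollary}

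\begin{proof}
For each $\lambda\in\R$, the operator $A(E)$ is invertible for all real $E$ with
$0<|E-\lambda|<\varepsilon^2$. By Lemma~\ref{lem_cut} with $g=0$, no such $E$ is an
eigenvalue of $H$.
\end{proof}

\subsection{Scattering matrix and boundary values}

Let $E\in\R\setminus(\tau\cup\sigma_{\rm p}(H))$. For $\lambda_n<E$ and
$\sigma\in\{+,-\}$, put $k_n:=\sqrt{E-\lambda_n}$, so that $\mu_n=\mu_n(E)=-ik_n$.
Let $e_{n,\sigma}\in\G$ be the vector whose only nonzero component is the $n$-th one,
equal to $\e^{i\sigma k_nx}=\e^{-\sigma\mu_nx}$. The channel scattering matrices of
the pair $\{H_0,H\}$ are defined in \cite[Sec.~3.3]{RT16} by the usual stationary
formula (see also \cite{Tie06}). When each line $\C f_n$ is identified with $\C$,
this definition reads
\begin{equation}\label{eq_S}
S(E;n,\sigma,n',\sigma')
=\delta_{nn'}\delta_{\sigma\sigma'}-\frac i{2\sqrt{k_nk_{n'}}}
\big\langle v\iota e_{n,\sigma},M(E+i0)\,v\iota e_{n',\sigma'}\big\rangle.
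\end{equation}
We only need the real energies $E=\lambda-\kappa^2$ with
$\kappa\in\widetilde O(\varepsilon)$. For $\varepsilon$ small, they lie outside
$\tau\cup\sigma_{\rm p}(H)$, the operator $A(E)$ is invertible, and
$M(E+i0)=\M(\lambda,\kappa)$ is given by \eqref{eq_MA} with $z=E$.

\begin{Lemma}\label{lem_S}
For such $E$ and for $\lambda_n,\lambda_{n'}<E$, one has
$$
S(E;n,\sigma,n',\sigma')=\e^{(\mu_n+\mu_{n'})L}
\Big(2\sqrt{\mu_n}\sqrt{\mu_{n'}}\;\gamma_{n,\sigma}A(E)^{-1}\gamma_{n',-\sigma'}^*
-\delta_{nn'}\delta_{\sigma,-\sigma'}\Big).
$$
\end{Lemma}

\begin{proof}
Write $A:=A(E)$ and $F:=F(E)$. Since $\iota^*V\iota=A-F$, formula \eqref{eq_MA} gives
$$
\iota^*vM(E+i0)v\iota=(A-F)-(A-F)A^{-1}(A-F)=F-FA^{-1}F.
$$
For $\psi=e_{n,\sigma}$, the integral in \eqref{eq_Green} vanishes, and so does the
boundary term at $\sigma L$. The same formula holds for $F^*$ with
$\overline{\mu_n}=-\mu_n$ in place of $\mu_n$, and then it is the boundary term at
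$-\sigma L$ which vanishes. Evaluating the remaining term in each case, we obtain for
all $\varphi\in\G$
$$
\langle\varphi,Fe_{n,\sigma}\rangle_\G
=2\mu_n\e^{\mu_nL}\,\overline{\gamma_{n,-\sigma}\varphi}
\qquad\hbox{and}\qquad
\langle e_{n,\sigma},F\varphi\rangle_\G=2\mu_n\e^{\mu_nL}\,\gamma_{n,\sigma}\varphi.
$$
So the scalar product in \eqref{eq_S} equals
$$
2\mu_n\delta_{nn'}\e^{(1-\sigma\sigma')\mu_nL}
-4\mu_n\mu_{n'}\e^{(\mu_n+\mu_{n'})L}\,\gamma_{n,\sigma}A^{-1}\gamma_{n',-\sigma'}^*.
$$
The claim follows because
$i/\sqrt{k_nk_{n'}}=1/(\sqrt{\mu_n}\sqrt{\mu_{n'}})$.
\end{proof}

\subsection{Continuity of the scattering matrix}

The next statement covers thresholds and embedded eigenvalues simultaneously. Put
$\Theta_n:=\sqrt{\nu_n}\,P_0$ if $\lambda_n<\lambda$, and $\Theta_n:=P_1$ if
$\lambda_n=\lambda$.

\begin{Proposition}\label{prop_cont}
Let $\lambda\in\R$, $n,n'\ge1$ and $\sigma,\sigma'\in\{+,-\}$.
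\begin{enumerate}
\item[(a)] If $\lambda_n,\lambda_{n'}<\lambda$, then $S(E;n,\sigma,n',\sigma')$
converges as $E\to\lambda$, with the same limit from both sides.
\item[(b)] If $\lambda_n,\lambda_{n'}\le\lambda$, then $S(E;n,\sigma,n',\sigma')$
converges as $E\searrow\lambda$.
\end{enumerate}
In both cases, the limit is
\begin{equation}\label{eq_lim}
\e^{(\nu_n+\nu_{n'})L}
\Big(2\,\gamma_{n,\sigma}\Theta_nD(0)^{-1}\Theta_{n'}\gamma_{n',-\sigma'}^*
-\delta_{nn'}\delta_{\sigma,-\sigma'}\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $E=\lambda-\kappa^2$ and $t=\sqrt\kappa$. If $\lambda_n<\lambda$, then
$\gamma_nP_1=\gamma_nP_2=0$ by \eqref{eq_open}. If $\lambda_n=\lambda$, then
$\gamma_nP_2=0$ and $\sqrt{\mu_n}=t$. Thus
$$
\sqrt{\mu_n}\,\gamma_{n,\sigma}W(t)=
\begin{cases}
\sqrt{\mu_n}\,\gamma_{n,\sigma}P_0&\hbox{if }\lambda_n<\lambda,\\
\gamma_{n,\sigma}(tP_0+P_1)&\hbox{if }\lambda_n=\lambda,
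\end{cases}
$$
which tends to $\gamma_{n,\sigma}\Theta_n$ as $t\to0$. In the same way,
$\sqrt{\mu_{n'}}\,W(t)\gamma_{n',-\sigma'}^*$ tends to
$\Theta_{n'}\gamma_{n',-\sigma'}^*$. It remains to insert
$A(E)^{-1}=W(t)D(t)^{-1}W(t)$ in Lemma~\ref{lem_S} and to let $t\to0$.
\end{proof}

Since $D(0)$ is block diagonal, \eqref{eq_lim} vanishes if exactly one of the two
channels opens at $\lambda$. If both open at $\lambda$, it is the entry of $2\Pi-1$
with indices $(n,\sigma)$ and $(n',-\sigma')$, where
$\Pi:=\gamma P_1D(0)^{-1}P_1\gamma^*$ is the orthogonal projection on $\gamma K$.

\subsection{Relation with the iterated expansions}

In \cite[Prop.~3.2]{RT16}, the expansion of $\M:=\M(\lambda,\kappa)$ is written with
recursively defined operators instead of \eqref{eq_exp}. For completeness, we check
that this form also follows from Proposition~\ref{prop_exp}. None of the above proofs
depends on this verification.

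The $n$-th summand of $R_0(\lambda-\kappa^2)$ has kernel
$\e^{-\mu_n|x-x'|}/(2\mu_n)$. For large $n$, its norm is $\O(\lambda_n^{-1})$
uniformly in small $\kappa$. Hence
$$
\M^{-1}=(2\kappa)^{-1}N_0+u+N(\kappa),
$$
with $N_0$ self-adjoint and of finite rank, and $N(\kappa)$ compact and holomorphic
near $0$. If $\lambda\notin\tau$, then $N_0=0$ and $N$ is even. Moreover,
\eqref{eq_M} implies by continuity that $\im\M\le0$ for small $\kappa>0$.

One step of the recursion is as follows. Let $I=I(\kappa)$ be holomorphic near $0$
and invertible for $\kappa\ne0$, and assume that $I(0)$ has closed range and
$\im I(0)\ge0$. Then $\ker I(0)=\ker I(0)^*$. If $Q$ is the orthogonal projection on
this kernel, $G:=(I+Q)^{-1}$ is therefore holomorphic near $0$, with
$G(0)Q=Q=QG(0)$. Let $s$ be $\kappa$ or $2\kappa$, or else $\kappa^2$ if $I$ is even.
The operator $I^+:=s^{-1}(Q-QGQ)$ in $\Ran Q$ is holomorphic near $0$, and the
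relations $I^{-1}-G=GQI^{-1}=I^{-1}QG$ give
\begin{equation}\label{eq_step}
(I^+)^{-1}=s\,(Q+QI^{-1}Q),\qquad I^{-1}=G+s^{-1}GQ(I^+)^{-1}QG.
\end{equation}

For $\lambda\notin\tau$, the expansion of \cite{RT16} is the second identity in
\eqref{eq_step} with $I=\M^{-1}$ and $s=\kappa^2$. The step is legitimate because
$I(0)=u+N(0)$ is Fredholm with $\im I(0)\ge0$. The factor
$(I^+)^{-1}=\kappa^2(Q+Q\M Q)$ is regular at $0$ by Proposition~\ref{prop_exp}.

For $\lambda\in\tau$, one starts from $I_0:=2\kappa\M^{-1}$ and sets
$I_{m+1}:=I_m^+$ for $m=0,1,2$, with $s=2\kappa,\kappa,\kappa$ and projections
$Q=S_0,S_1,S_2$. The operator $I_0(0)=N_0$ is self-adjoint of finite rank,
$I_1(0)=S_0(u+N(0))S_0$ is Fredholm in $\Ran S_0$, and $I_2(0)$ acts in a
finite-dimensional space. The first identity in \eqref{eq_step} gives
$$
I_1^{-1}=2\kappa S_0+S_0\M S_0,\qquad I_2^{-1}=\kappa\,(S_1+S_1I_1^{-1}S_1).
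$$
Taking $\kappa\searrow0$ and using $\im\M\le0$, we find successively
$\im I_1(0)\ge0$ and $\im I_2(0)\ge0$. So all three steps are legitimate, and
$I_3^{-1}=\kappa^2S_2\M S_2+\O(\kappa)$ is regular at $0$ by
Proposition~\ref{prop_exp}. The expansion of \cite{RT16} is obtained by substituting
the second identity in \eqref{eq_step} three times in $\M=2\kappa I_0^{-1}$.

\end{document}
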